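\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
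\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A prime Fano sixfold with one apparent double point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth variety of Picard number one with one apparent double point
need not be a linear section of a homogeneous variety.
Our examples are rational Fano sixfolds of index~3 and degree~30 in~$\PP^{13}$; they depend on 14 moduli.
They are hyperplane sections of a compactification of the moduli space of elliptic curves with seven marked points.
We prove that, apart from cones, this singular sevenfold is their only extension.
Its further sections include prime Fano fourfolds of index one
and Calabi--Yau threefolds of Picard number one, both of degree~30.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

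A smooth irreducible variety $X \subset \PP^{2n+1}$ of dimension $n$ has {\sf one apparent double point}
if a general point of $\PP^{2n+1}$ lies on exactly one secant line of $X$.
The simplest example is the twisted cubic.
The study of these varieties goes back to Severi and Edge~\cite{Edge}.
They are classified in dimension~2 (Severi, Russo~\cite{Russo}) and in dimension~3 (Ciliberto, Mella and Russo~\cite{CMR}).

In every dimension there are examples among scrolls and quadric fibrations over a line,
but examples of Picard number one are very rare.
Besides the twisted cubic, those we know from the literature (see~\cite{CMR,AR}) are
the Mukai fourfolds of degree~12 in~$\PP^9$, which are linear sections of $\OGr_+(5,10)$, and the four Legendrian varieties
\begin{equation*}
\LGr(3,6) \subset \PP^{13},\quad
\Gr(3,6) \subset \PP^{19},\quad
\OGr_+(6,12) \subset \PP^{31},\quad
\mathrm{E}_7/\mathrm{P}_7 \subset \PP^{55}.
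\end{equation*}
This raises a basic question for the classification:
\emph{is every smooth variety of Picard number one with one apparent double point
a transverse linear section of a rational homogeneous variety?}
It is the counterpart, in secant defect zero, of the expectation of Ionescu and Russo~\cite{IR}
that secant defective manifolds with quadratic entry loci come from homogeneous ones by sections and projections.
It is also suggested by Mukai's description~\cite{Mukai} of prime Fano manifolds of coindex~3.

In this paper we answer the question in the negative. The counterexample has coindex~4.

\subsection{The elliptic sevenfold}

For a skew-symmetric $7 \times 7$ matrix $(\omega_{ij})$ set
\begin{equation}
\label{eq:x}
x_{ijk} = \omega_{ij} + \omega_{jk} + \omega_{ki}.
\end{equation}
The collections $(x_{ijk})$ obtained in this way form a vector space of dimension~15.
Let $\Sigma \subset \PP^{14}$ be the locus of those collections for which there are numbers $p_{ij} = p_{ji}$ with
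\begin{equation}
\label{eq:p}
x_{ijk}^2 = p_{ij} + p_{jk} + p_{ki}
\qquad\text{for all distinct $i,j,k$.}
\end{equation}
This is an intersection of 14 quadrics.
The relations~\eqref{eq:p} have the form of a classical identity between the Weierstrass functions $\zeta$ and $\wp$,
and we call $\Sigma$ the {\sf elliptic sevenfold}.

The variety $\Sigma$ is not new.
It is the case $n = 7$ of the compactification $\overline{M}_{1,n}(n-1)$ of the moduli space of pointed elliptic curves
introduced by Smyth~\cite{Smyth}.
Lekili and Polishchuk~\cite{LP} described the coordinate rings of these compactifications,
showed that they are normal and Gorenstein, studied their singularities, and identified the case $n = 6$ with $\Gr(2,5)$.
Stevens~\cite{Stevens} gave symmetric equations for the affine cones,
which are the bases of versal deformations of elliptic $n$-fold points.
The general properties of $\Sigma$ in Sections~\ref{ss:tower}--\ref{ss:class} are essentially due to these authors.
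We derive them directly from~\eqref{eq:p}, so the modular interpretation is never used.
Our contribution concerns the secant lines of $\Sigma$ and its linear sections.

\subsection{Results}

The main result is the following.

\begin{theorem}
\label{thm:main}
Let $Y \subset \PP^{13}$ be a general hyperplane section of the elliptic sevenfold, and let $H$ be its hyperplane class.
\begin{enumerate}
\item $Y$ is a smooth Fano sixfold with $\Pic(Y) = \ZZ H$, $K_Y = -3H$, and $H^6 = 30$.
\item $Y$ has one apparent double point. In particular, it is rational.
\item $Y$ is not homogeneous, and $Y \subset \PP^{13}$ is not a transverse linear section
of any smooth projective variety of bigger dimension.
\item The sixfolds $Y$ depend on $14$ moduli.
\end{enumerate}
\end{theorem}

For~(2) we show that the quadrics through $\Sigma$ define a map $\PP^{14} \dashrightarrow \PP^{13}$
whose general fiber is a plane meeting $\Sigma$ in a conic (Theorem~\ref{thm:planes}).
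That linear syzygies force the fibers of such a map to be linear is an idea of
Hulek--Katz--Schreyer~\cite{HKS} and Vermeire~\cite{Vermeire}; Alzati and Russo~\cite{AR} applied it to apparent double points.
The syzygies of $\Sigma$ are not generated by linear ones (Remark~\ref{rem:n2}).
We use instead the seven linear projections $\Sigma \dashrightarrow \Gr(2,5)$ that forget one of the indices.

The same projections give~(3): a sevenfold with hyperplane section $Y$ is either a cone or $\Sigma$ itself (Theorem~\ref{thm:extensions}).
The variety $\Sigma$ is far from homogeneous, since it is singular and its automorphism group is finite.
Being singular, it does not contradict the expectation of~\cite{IR} in positive defect.

Cutting $Y$ further, we get prime Fano fivefolds of index~2, prime Fano fourfolds with $K^4 = 30$ and $h^0(-K) = 12$,
and Calabi--Yau threefolds of Picard number one with $H^3 = 30$ and $c_2 \cdot H = 72$ (Corollary~\ref{cor:sections}).
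To our knowledge these families have not been recorded before.
For other constructions of prime Fano fourfolds of index one see~\cite{Kuechle,OR},
and for Calabi--Yau threefolds of degree~30 with bigger Picard number see~\cite{Inoue}.

\subsection{Structure of the paper}

Section~\ref{s:prelim} collects some facts about functions on triples, the Grassmannian $\Gr(2,5)$, and elliptic functions.
In Section~\ref{s:sigma} we study $\Sigma$ and its analogues with $n$ indices, and prove part~(1) of Theorem~\ref{thm:main}.
In Section~\ref{s:secants} we describe the secant lines and prove part~(2).
In Section~\ref{s:extensions} we classify the extensions of $Y$ and prove parts~(3) and~(4).

\subsection{Conventions}

The base field is $\CC$, and $\PP(V)$ is the space of lines in $V$.
A Fano manifold is {\sf prime} if its Picard group is $\ZZ$.
Linear sections are taken scheme-theoretically; a section is {\sf transverse} if it has the expected dimension.

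\section{Preliminaries}
\label{s:prelim}

\subsection{Functions on triples}
\label{ss:triples}

Let $n \ge 5$ and $[n] = \{1,\dots,n\}$.
For a function $\phi$ on the three-element subsets of $[n]$ and six distinct indices $a,b,c,d,e,f$ put
\begin{equation}
\label{eq:alternating}
\phi_{ab|cd|ef} = \phi_{ace} - \phi_{acf} - \phi_{ade} + \phi_{adf} - \phi_{bce} + \phi_{bcf} + \phi_{bde} - \phi_{bdf}.
\end{equation}

\begin{lemma}
\label{lem:triples}
A function $\phi$ with values in a vector space has the form $\phi_{ijk} = p_{ij} + p_{jk} + p_{ki}$, where $p_{ij} = p_{ji}$,
if and only if all the sums~\eqref{eq:alternating} vanish.
In this case $p$ is unique, and
\begin{equation}
\label{eq:bipyramid}
2(p_{12} - p_{13}) = \phi_{124} + \phi_{125} + \phi_{345} - \phi_{134} - \phi_{135} - \phi_{245}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\phi$ is scalar.
Substitution proves~\eqref{eq:bipyramid}, and this formula and its permutations show that $p \mapsto \phi$ is injective.
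The functionals~\eqref{eq:alternating} vanish on the image.
For $n \ge 6$ they are the polytabloids of shape $(n-3,3)$,
so they span the Specht module of dimension $\binom{n}{3} - \binom{n}{2}$, see~\cite{James}.
This is the codimension of the image. For $n = 5$ the codimension is zero.
\end{proof}

Let $V_n$ be the space of collections $(x_{ijk})$ of the form~\eqref{eq:x}, with $\omega$ a skew-symmetric $n \times n$ matrix.
Since $x_{ijk} = \omega(e_j - e_i, e_k - e_i)$, the space $V_n$ is the exterior square of the standard $(n-1)$-dimensional representation of $\fS_n$.
In particular, it is irreducible. The forms $x_{1jk}$ with $1 < j < k$ are a basis of $V_n^\vee$.
Substituting $\phi_{ijk} = x_{ijk}^2$ into~\eqref{eq:alternating}, we obtain quadrics
\begin{equation*}
r_{ab|cd|ef} \in \Sym^2 V_n^\vee.
\end{equation*}
For seven distinct indices they satisfy
\begin{equation}
\label{eq:three-term}
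r_{ab|cd|ef} + r_{bg|cd|ef} + r_{ga|cd|ef} = 0.
\end{equation}

\begin{lemma}
\label{lem:irreducible}
The quadrics $r_{ab|cd|ef}$ are irreducible, and so is the right side of~\eqref{eq:bipyramid} with $\phi_{ijk} = x_{ijk}^2$.
For $n \ge 6$ the quadrics $r_{ab|cd|ef}$ have no common singular point in $\PP(V_n)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:x}, the linear relations between the forms $x_{ijk}$ are the simplicial 2-cycles.
So the forms attached to the $m$ faces of a triangulated sphere satisfy exactly one relation,
and a combination of their squares with nonzero coefficients has rank at least $m - 2$.
In our two cases the sphere is an octahedron or a triangular bipyramid, hence the rank is at least~4.
Finally, the common kernel of the quadrics is a proper subrepresentation of~$V_n$, so it is zero.
\end{proof}

\subsection{The Grassmannian $\Gr(2,5)$}

The ideal $J$ of $\Gr(2,5) \subset \PP(\wedge^2\CC^5)$ is generated by the five components $q_1,\dots,q_5$ of $v \wedge v$.
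With suitable signs they satisfy the syzygies
\begin{equation}
\label{eq:syzygies}
\sum_{k \ne j} m_{jk}q_k = 0, \qquad 1 \le j \le 5,
\end{equation}
where $m_{jk} = -m_{kj}$ are the Pl\"ucker coordinates. Let $A$ be the homogeneous coordinate ring of~$\Gr(2,5)$.

\begin{lemma}
\label{lem:gr}
\textup{(1)} Let $v \in \wedge^2\CC^5$ have rank $4$.
There is a linear subspace $\Lambda(v)$ containing $v$ such that $u \wedge u \in \CC \cdot v \wedge v$ for all $u \in \Lambda(v)$,
and such that every $u$ with $u \wedge u \in \CC^* \cdot v \wedge v$ lies in $\Lambda(v)$.

\textup{(2)} The graded module $\Hom(J,A)$ vanishes in degrees less than $-1$.
Its elements of degree $-1$ are the directional derivatives $\partial_w$, $w \in \wedge^2\CC^5$.
\end{lemma}

\begin{proof}
The 4-vector $v \wedge v$ determines the 4-dimensional subspace $U \subset \CC^5$ with $v \in \wedge^2 U$, and we take $\Lambda(v) = \wedge^2U$.
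For~(2) recall that the normal bundle of the Grassmannian is $\cN \cong (\wedge^2\cQ)(1)$, where $\cQ$ is the quotient bundle of rank~3.
As $A$ is normal, $\Hom(J,A)_k = H^0(\cN(k))$.
The bundle $\cN(-2) \cong \cQ^\vee$ has no sections, and $H^0(\cN(-1)) = \wedge^2\CC^5$.
The derivatives $\partial_w$ already form a space of dimension~10.
\end{proof}

\subsection{Elliptic functions}

Let $\zeta$ and $\wp = -\zeta'$ be the Weierstrass functions of the lattice $\ZZ + \ZZ\tau$.
We have $\wp'^2 = 4\wp^3 - g_2\wp - g_3$ and $\wp'' = 6\wp^2 - g_2/2$.
For $u + v + w = 0$ the addition theorems can be written as
\begin{align}
\label{eq:fs}
\big(\zeta(u) + \zeta(v) + \zeta(w)\big)^2 &= \wp(u) + \wp(v) + \wp(w),\\
\label{eq:addition}
2\big(\zeta(u) + \zeta(v) + \zeta(w)\big)\big(\wp(u) - \wp(v)\big) &= \wp'(v) - \wp'(u),
\end{align}
see~\cite[Chapter~XX]{WW}.

\section{The elliptic sevenfold and its linear sections}
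\label{s:sigma}

It is convenient to let the number of indices vary.

\subsection{Notation}

For $n \ge 5$ let $I_n \subset \Sym V_n^\vee$ be the ideal generated by all the $r_{ab|cd|ef}$, and set
\begin{equation*}
A_n = \Sym V_n^\vee/I_n,
\qquad
\Sigma_n = \Proj A_n \subset \PP(V_n).
\end{equation*}
Thus $\Sigma_5 = \PP^5$, and $\Sigma_7 = \Sigma$ by Lemma~\ref{lem:triples}.
The same lemma gives unique elements $p_{ij} \in A_n$ of degree~2 satisfying~\eqref{eq:p}.
Forgetting the index $i$ defines a linear projection $\pi_i \colon V_n \to V_{n-1}$, which maps $\Spec A_n$ to $\Spec A_{n-1}$.

By~\eqref{eq:fs}, the substitution $\omega_{ij} = s\,\zeta(z_i - z_j)$ defines a homomorphism from $A_n$
to the field of meromorphic functions of $(s,\tau,z_1,\dots,z_n)$. It takes $p_{ij}$ to $s^2\wp(z_i - z_j)$.
Denote its image by $\bar A_n$, and keep the notation $x_{ijk}$, $p_{ij}$ for the images of these elements.
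The derivation $D_i = s\,\partial/\partial z_i$ kills the $x_{jkl}$ not involving $i$, and
\begin{equation}
\label{eq:derivation}
D_i x_{ijk} = p_{ik} - p_{ij}.
\end{equation}
So it preserves $\bar A_n$.
Therefore $\bar A_n$ contains $y_j := D_jp_{1j} = s^3\wp'(z_j - z_1)$ for $j \ge 2$.
It also contains $G_2 := s^4g_2$ and $G_3 := s^6g_3$, because
\begin{equation}
\label{eq:weierstrass}
y_j^2 = f(p_{1j}),
\qquad
2D_jy_j = f'(p_{1j}),
\qquad\text{where } f(T) = 4T^3 - G_2T - G_3.
\end{equation}
Formula~\eqref{eq:addition} with $u = z_1 - z_j$ and $v = z_k - z_1$ gives
\begin{equation}
\label{eq:chord}
y_j + y_k = 2(p_{1j} - p_{1k})\,x_{1jk}.
\end{equation}

The $n+1$ functions $G_2,G_3,p_{12},\dots,p_{1n}$ are algebraically independent.
Let $E$ be the elliptic curve $y^2 = f(T)$ over $K = \CC(G_2,G_3)$.
By~\eqref{eq:weierstrass} and~\eqref{eq:chord}, the fraction field $K_n$ of $\bar A_n$ is the function field of $E^{n-1}$.
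We denote by $P_1 \in E(K_n)$ the origin and put $P_j = (p_{1j},y_j) \in E(K_n)$ for $2 \le j \le n$.

\subsection{The tower of coordinate rings}
\label{ss:tower}

Let $B_n$ be the homogeneous coordinate ring of $n$ points in linearly general position in $\PP^{n-2}$.
These points form a hyperplane section of an elliptic normal curve.
So $B_n$ is reduced, Gorenstein and defined by quadrics, and its Hilbert series is $(1 + (n-2)t + t^2)/(1-t)$.

\begin{proposition}[cf.~\cite{LP,Stevens}]
\label{prop:tower}
For all $n \ge 5$ we have $A_n = \bar A_n$.
The ring $A_{n+1}$ is a free $A_n$-module.
The fiber of $\Spec A_{n+1} \to \Spec A_n$ over the origin is $\Spec B_n$, all closed fibers are reduced curves,
and the generic fiber is $E_{K_n} \setminus \{P_1,\dots,P_n\}$.
\end{proposition}

\begin{proof}
The ring $A_5$ is a polynomial ring in six variables and $\bar A_5$ has transcendence degree~6, so $A_5 = \bar A_5$.
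Assume that $A_n = \bar A_n$ and put $m = n + 1$.

The algebra $A_m$ is generated over $A_n$ by $\xi_j = x_{1jm}$, $2 \le j \le n$.
Setting $\xi_1 = 0$, we have $x_{ijm} = \xi_j - \xi_i + x_{1ij}$, and hence
\begin{equation*}
r_{mb|cd|ef} = -2(\xi_c - \xi_d)(\xi_e - \xi_f) + (\text{terms of degree at most 1 in $\xi$}).
\end{equation*}
The leading terms span the space of quadrics $\sum_{2 \le i<j} c_{ij}\xi_i\xi_j$ with $\sum c_{ij} = 0$.
These are all the quadrics through the coordinate points and the unit point of $\PP^{n-2}$.
This identifies the fiber over the origin with $\Spec B_n$.
Moreover, if $F_d \subset A_m$ is the $A_n$-submodule spanned by the monomials of degree at most $d$ in the $\xi_j$, we get a surjection
\begin{equation}
\label{eq:gr}
A_n \otimes B_n \twoheadrightarrow \operatorname{gr}^F A_m.
\end{equation}
In particular, for $d \ge 1$ the module $F_d$ is generated by $1 + (n-1) + n(d-1) = nd$ elements.

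By~\eqref{eq:chord}, the image of $\xi_j$ in $K_m = K_n(E)$ has simple poles at $P_1$ and $P_j$ and no other poles.
So $1,\xi_2,\dots,\xi_n$ map to a basis of $H^0(E_{K_n},\cO(P))$, where $P = P_1 + \dots + P_n$.
Elliptic normal curves are projectively normal, so the image of $F_d$ spans the space $H^0(E_{K_n},\cO(dP))$ of dimension $nd$.
Thus the images of the $nd$ generators are linearly independent over $K_n$.
It follows that $F_d$ is free on these generators, that $A_m = \bar A_m$, and that~\eqref{eq:gr} is an isomorphism.
This also identifies the generic fiber.
Finally, the ring of any closed fiber has a filtration with associated graded ring $B_n$, so it is reduced.
\end{proof}

\begin{corollary}
\label{cor:hilbert}
The ring $A_n$ is a Gorenstein domain with Hilbert series
\begin{equation*}
(1-t)^{-n-1}\prod_{k=3}^{n-3}(1 + kt + t^2).
\end{equation*}
The variety $\Sigma_n$ has dimension $n$, degree $(n-1)!/24$, and dualizing sheaf $\cO(n-11)$.
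Moreover, $\Sigma_6 \subset \PP^9$ is projectively equivalent to $\Gr(2,5)$.
\end{corollary}

\begin{proof}
A flat graded extension of a Gorenstein ring with Gorenstein fiber over the origin is Gorenstein, and the Hilbert series multiply.
The numerical invariants are read off from the series.

The ideal $I_6$ is Gorenstein of codimension~3 and is minimally generated by five quadrics.
By the theorem of Buchsbaum and Eisenbud~\cite{BE}, it is generated by the Pfaffians of a skew-symmetric $5 \times 5$ matrix of linear forms.
The ten entries of the matrix span $V_6^\vee$ by the last claim of Lemma~\ref{lem:irreducible}, so they form a basis.
\end{proof}

\begin{remark}
\label{rem:n2}
The Hilbert series of $A_7$ is
\begin{equation*}
\frac{1 + 7t + 14t^2 + 7t^3 + t^4}{(1-t)^8} = \frac{1 - 14t^2 + 21t^3 + 36t^4 + \dots}{(1-t)^{15}}.
\end{equation*}
So $\Sigma$ is cut out by 14 quadrics, and they have at least 36 minimal syzygies with quadratic coefficients.
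Thus $\Sigma$ and its hyperplane sections do not have Green's property~$N_2$.
\end{remark}

\subsection{Singularities}

For $i \ne j$ let $v^{ij} \in V_7$ be the vector given by $\omega_{ij} = -\omega_{ji} = 1$, all other entries being zero.
It satisfies~\eqref{eq:p} with $p_{ij} = 1$ and all other $p_{kl} = 0$.
For fixed $i$ the only relation between the six vectors $v^{ij}$ is $\sum_j v^{ij} = 0$.
They span the six lines that form the fiber of $\pi_i \colon \Spec A_7 \to \Spec A_6$ over the origin.

\begin{proposition}[cf.~\cite{Smyth,LP}]
\label{prop:sing}
For $n \ge 7$ we have $\dim \Sing(\Sigma_n) \le n - 7$; in particular, $A_n$ is normal.
The $21$ points $[v^{ij}]$ are singular on $\Sigma$.
\end{proposition}

\begin{proof}
Let $v$ be a singular point of $\Spec A_n$. Assume first that $p_{ij}(v) \ne p_{ik}(v)$ for some $i,j,k$.
The vector field $D_i$ is tangent to the fibers of $\pi_i$, and by~\eqref{eq:derivation} it does not vanish at $v$.
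In characteristic zero a vector field on a reduced curve vanishes at all singular points~\cite{Seidenberg}.
So the fiber is smooth at $v$, and by flatness so is the morphism $\pi_i$.
Therefore $\pi_i(v)$ is a singular point of $\Spec A_{n-1}$.

Otherwise all the $p_{ij}(v)$ are equal. Then by~\eqref{eq:p} the $x_{ijk}(v)$ agree up to sign, so $v$ lies on one of finitely many lines.
We conclude that
\begin{equation*}
\dim \Sing(\Spec A_n) \le \max\{1,\ \dim \Sing(\Spec A_{n-1}) + 1\}.
\end{equation*}
As $\Spec A_6$ is singular exactly at the origin, the bound follows by induction. Normality follows from Serre's criterion.
Finally, $\pi_i(v^{ij}) = 0$ and regularity descends along flat local homomorphisms, so $v^{ij}$ is a singular point.
\end{proof}

\begin{corollary}
\label{cor:aut}
The group $\Aut(\Sigma)$ of projective automorphisms of\/ $\Sigma$ is finite.
\end{corollary}

\begin{proof}
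The singular locus is finite, so the identity component fixes each point $[v^{ij}]$.
Let a linear map multiply each $v^{ij}$ by a scalar $c_{ij} = c_{ji}$.
The relation $\sum_j v^{ij} = 0$ shows that $c_{ij}$ does not depend on $j$. So all the $c_{ij}$ are equal.
Since the $v^{ij}$ span $V_7$, the map is scalar.
\end{proof}

\subsection{The class group}
\label{ss:class}

We first check that few fibers in the tower are reducible.

\begin{lemma}
\label{lem:reducible}
The closed fibers of\/ $\Spec A_{n+1} \to \Spec A_n$ are irreducible outside a closed subset of codimension at least~$2$ in $\Spec A_n$.
\end{lemma}

\begin{proof}
Put $m = n+1$ and consider a closed fiber. The elements of $A_n$ are constants on it.
By~\eqref{eq:chord}, the functions $(p_{1m},y_m)$ map the open subset $\{p_{1m} \ne p_{1j} \text{ for } 2 \le j \le n\}$ of the fiber
injectively to the irreducible cubic $y^2 = f(T)$.
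So, if the fiber is reducible, then $p_{1m} = p_{1j}$ on one of its components for some $j$. By symmetry we may take $j = 2$.

The vector field $D_m$ is tangent to this component and $p_{1m}$ is constant on it, so $y_m = D_my_m = 0$ there.
By~\eqref{eq:weierstrass}, $p_{12}$ is a multiple root of $f$. Thus $f(T) = 4(T - p_{12})^2(T + 2p_{12})$ and $y_2 = 0$.
For $k \in \{3,4\}$ we square~\eqref{eq:chord} and use~\eqref{eq:p} to get
\begin{equation*}
4(p_{1k} - p_{12})^2(p_{1k} + 2p_{12}) = y_k^2 = 4(p_{1k} - p_{12})^2(p_{12} + p_{1k} + p_{2k}).
\end{equation*}
Hence the point of $\Spec A_n$ under the fiber satisfies
\begin{equation*}
(p_{13} - p_{12})(p_{23} - p_{12}) = 0,
\qquad
(p_{14} - p_{12})(p_{24} - p_{12}) = 0.
\end{equation*}
By~\eqref{eq:bipyramid} and Lemma~\ref{lem:irreducible}, the four factors are irreducible quadrics in the polynomial ring $A_5$.
No two are proportional, since the functions $\wp(z_i - z_j)$ are linearly independent.
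So these equations define a subset of codimension~2 in $\Spec A_5$, and by flatness also in $\Spec A_n$.
\end{proof}

\begin{proposition}
\label{prop:ufd}
The rings $A_n$ are factorial. In particular, $\Cl(\Sigma_n)$ is freely generated by the hyperplane class.
\end{proposition}

\begin{proof}
This is clear for $n = 5$. Assume that $A_n$ is factorial.
By flatness, a prime divisor of $\Spec A_{n+1}$ that does not dominate $\Spec A_n$ lies over a prime divisor.
By Proposition~\ref{prop:tower} and Lemma~\ref{lem:reducible} it is the scheme-theoretic preimage of that divisor, hence principal.
Therefore
\begin{equation*}
\Cl(A_{n+1}) \cong \Pic(E_{K_n} \setminus \{P_1,\dots,P_n\}) \cong E(K_n)/\langle P_2,\dots,P_n \rangle.
\end{equation*}
A rational map $E^{n-1} \dashrightarrow E$ is a homomorphism followed by a translation, so $E(K_n) = E(K) \oplus \End(E)^{n-1}$.
Here $\End(E) = \ZZ$ because the $j$-invariant is transcendental over $\CC$, so the second summand is generated by $P_2,\dots,P_n$.
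To compute $E(K)$, extend the constants to an algebraic closure of $\CC(G_2)$ and regard $G_3$ as a coordinate on the base.
We get a rational elliptic surface with a fiber of type $\mathrm{II}^*$ at infinity, and its Mordell--Weil group is trivial.
Thus $E(K) = 0$ and $\Cl(A_{n+1}) = 0$.
\end{proof}

\subsection{Linear sections}

We use the following theorem of Ravindra and Srinivas~\cite{RS}:
if $X \subset \PP^N$ is a normal variety of dimension at least~4 and $X'$ is its general hyperplane section,
the restriction $\Cl(X) \to \Cl(X')$ is an isomorphism.

\begin{corollary}
\label{cor:sections}
Let $X$ be a general linear section of\/ $\Sigma$ of codimension $c$, where $1 \le c \le 4$.
Then $X$ is smooth of degree~$30$, and
\begin{equation*}
\Pic(X) = \ZZ H, \qquad K_X = (c-4)H, \qquad h^0(X,\cO(H)) = 15 - c.
\end{equation*}
For $c = 4$ it is a simply connected Calabi--Yau threefold with $c_2(X) \cdot H = 72$.
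Similarly, a general linear section of\/ $\Sigma_8$ of codimension~$2$ is a prime Fano sixfold of index~$1$ and degree~$210$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:sing} these sections avoid the singular locus, so they are smooth by Bertini's theorem.
Their Picard groups are given by Proposition~\ref{prop:ufd} and the theorem just quoted.
The degree, the canonical class, and $h^0(\cO(H))$ follow from Corollary~\ref{cor:hilbert}.
The threefold is an ample divisor in a Fano fourfold, so it is simply connected.
For it, the Riemann--Roch formula reads $11 = 30/6 + (c_2 \cdot H)/12$.
\end{proof}

The case $c = 1$ is Theorem~\ref{thm:main}(1).

\section{Secant lines}
\label{s:secants}

From now on $V = V_7$, and $R \subset \Sym^2V^\vee$ is the 14-dimensional space of quadrics through $\Sigma$.
For $g \in [7]$ let $R_g \subset R$ be the span of the $r_{ab|cd|ef}$ not involving $g$.
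By Corollary~\ref{cor:hilbert}, $R_g$ is the pullback under $\pi_g$ of the space of Pl\"ucker quadrics of $\Gr(2,5)$.
By definition $R = \sum_g R_g$.

\subsection{The map given by the quadrics}

Let $Q \colon V \to R^\vee$ be the quadratic map $Q(v)(r) = r(v)$, and let
\begin{equation*}
\psi \colon \PP(V) \setminus \Sigma \to \PP(R^\vee) = \PP^{13}
\end{equation*}
be the induced morphism. The key point is that $\psi(v)$ is determined by its seven projections to the spaces $\PP(R_g^\vee)$.

\begin{lemma}
\label{lem:scalars}
Let $v \in V$ be general. Assume that $u \in V$ and $\lambda_1,\dots,\lambda_7 \in \CC$ satisfy
$r(u) = \lambda_g r(v)$ for all $g$ and all $r \in R_g$. Then all the $\lambda_g$ are equal.
\end{lemma}

\begin{proof}
Write $[7] = \{a,b,c,d,e,f,g\}$.
The three terms of~\eqref{eq:three-term} lie in $R_g$, $R_a$, and $R_b$, respectively.
Evaluate this relation at $u$ and subtract $\lambda_b$ times its value at $v$. Then do the same with $d$ and $e$ interchanged. We get
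\begin{align*}
(\lambda_g - \lambda_b)\,r_{ab|cd|ef}(v) + (\lambda_a - \lambda_b)\,r_{bg|cd|ef}(v) &= 0,\\
(\lambda_g - \lambda_b)\,r_{ab|ce|df}(v) + (\lambda_a - \lambda_b)\,r_{bg|ce|df}(v) &= 0.
\end{align*}
So it suffices to show that the determinant
\begin{equation*}
r_{ab|cd|ef}\,r_{bg|ce|df} - r_{ab|ce|df}\,r_{bg|cd|ef}
\end{equation*}
is a nonzero polynomial.
The four quadrics are irreducible by Lemma~\ref{lem:irreducible}.
If the determinant vanished, $r_{ab|cd|ef}$ would therefore be proportional to $r_{ab|ce|df}$ or to $r_{bg|cd|ef}$.
But, as a polynomial in the $\omega_{ij}$, it contains the monomial $\omega_{ac}\omega_{ce}$ with coefficient~2,
while $r_{ab|ce|df}$ does not involve $\omega_{ce}$ and $r_{bg|cd|ef}$ does not involve $\omega_{ac}$.
\end{proof}

\begin{proposition}
\label{prop:linear}
Let $v \in V$ be general. There are a linear subspace $\Pi \subset V$ containing $v$ and a quadratic form $q$ on $\Pi$ with $q(v) = 1$ such that:
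\begin{enumerate}
\item $\Sigma \cap \PP(\Pi)$ is the quadric $\{q = 0\}$, and its complement in $\PP(\Pi)$ is the fiber of\/ $\psi$ through~$[v]$;
\item a line through $[v]$ meets $\Sigma$ in a scheme of length at least~$2$ if and only if it lies in $\PP(\Pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under the identification $V_6 \cong \wedge^2\CC^5$ each $\pi_g(v)$ has rank~4. With the notation of Lemma~\ref{lem:gr}(1), set
\begin{equation*}
\Pi = \bigcap_{g=1}^7 \pi_g^{-1}\big(\Lambda(\pi_g(v))\big).
\end{equation*}
Every $u \in \Pi$ satisfies the assumption of Lemma~\ref{lem:scalars}.
Hence $Q(u) = q(u)Q(v)$ for a scalar $q(u)$, which is clearly quadratic in $u$.
Conversely, if $Q(u)$ is a nonzero multiple of $Q(v)$, then $u \in \Pi$ by Lemma~\ref{lem:gr}(1).
This proves~(1) and the ``if'' part of~(2).

Suppose a line through $[v]$ meets $\Sigma$ in length at least~2.
Then all quadrics in $R$ restrict to multiples of one quadratic form on this line.
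So $\psi$ contracts the line, and the line lies in $\PP(\Pi)$ by~(1).
\end{proof}

\begin{theorem}
\label{thm:planes}
The secant variety of\/ $\Sigma$ is $\PP^{14}$.
The closure of a general fiber of\/ $\psi$ is a plane that meets $\Sigma$ in a reduced conic.
\end{theorem}

\begin{proof}
Let $v$, $\Pi$, and $q$ be as in Proposition~\ref{prop:linear}.
Since $\psi$ maps a variety of dimension~14 to $\PP^{13}$, we have $\dim \PP(\Pi) \ge 1$.
So some line through $[v]$ either meets $\Sigma$ in two distinct points or lies in the embedded Zariski tangent space at a point of $\Sigma$.
By Lemma~\ref{lem:irreducible} all these tangent spaces are proper subspaces of $\PP^{14}$.
As $\Sing(\Sigma)$ is finite and $v$ is general, $[v]$ does not lie in the tangent space at a singular point.
A tangent line at a smooth point is a limit of secant lines, so in either case $[v] \in \Sec(\Sigma)$. Thus $\Sec(\Sigma) = \PP^{14}$.

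Consider the variety of triples consisting of two distinct points of $\Sigma$ and a point on the line they span.
It is irreducible of dimension~15 and dominates $\PP^{14}$.
So the lines through $[v]$ that meet $\Sigma$ in two distinct points form a nonempty family of dimension~1.
They all lie in $\PP(\Pi)$, hence $q$ has rank at least~2.
But then a general line in $\PP(\Pi)$ through $[v]$ belongs to this family. Therefore $\dim \PP(\Pi) = 2$.
\end{proof}

\subsection{One apparent double point}

Now we pass to linear sections.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(2)}]
The variety of pairs $([v],W)$, where $W \subset V$ is a hyperplane containing $v$, is irreducible.
So, instead of choosing a general $W$ and then a general $v \in W$, we may choose a general $v$ and then a general $W$ containing it.
By Theorem~\ref{thm:planes}, $L = \PP(\Pi \cap W)$ is then a general line through $[v]$ in the plane $\PP(\Pi)$.
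It meets the reduced conic $\Sigma \cap \PP(\Pi)$ in two distinct points, so it is a secant line of $Y = \Sigma \cap \PP(W)$.
By Proposition~\ref{prop:linear}(2), any secant or tangent line of $Y$ through $[v]$ lies in $\PP(\Pi \cap W)$, hence equals $L$.
Thus $Y$ has one apparent double point.

For a smooth $n$-fold with one apparent double point, the projection from a general embedded tangent space
is birational onto $\PP^n$, see~\cite[Section~4]{CMR}. So $Y$ is rational.
\end{proof}

\begin{corollary}
The closure of the image of\/ $\psi$ is a hypersurface $Z \subset \PP^{13}$.
The restriction of\/ $\psi$ to a general $\PP^{12}$ is a quadratic birational map $\PP^{12} \dashrightarrow Z$
whose base scheme is a smooth prime Fano fivefold of index~$2$ and degree~$30$.
\end{corollary}

\begin{proof}
A general fiber of $\psi$ is an open subset of a plane, and a general $\PP^{12}$ meets it in one point.
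The base scheme is described in Corollary~\ref{cor:sections}.
\end{proof}

\section{Extensions of the sixfold}
\label{s:extensions}

In this section $Y = \Sigma \cap \PP(W)$ is any smooth hyperplane section, and $\ell \in V^\vee$ is an equation of $W$.
A smooth Cartier divisor avoids the singular locus, so
\begin{equation}
\label{eq:ell}
\ell(v^{ij}) \ne 0 \qquad\text{for all $i \ne j$.}
\end{equation}
The homogeneous coordinate ring of $Y$ is the Cohen--Macaulay ring $A_Y = A_7/(\ell)$.
Its ideal $I_Y \subset \Sym W^\vee$ is generated by the restrictions of the quadrics in $R$.
The restriction is injective on $R$, since $I_7$ is prime and contains no linear forms.

\subsection{First order extensions}

By a method of Zak and L'vovsky (see~\cite{Lvovsky}), extensions of a variety are controlled by
the homomorphisms of degree $-1$ from its ideal to its coordinate ring. We compute these for $Y$.

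\begin{proposition}
\label{prop:first-order}
For any homomorphism $\lambda \colon I_Y \to A_Y$ of degree $-1$ there is a vector $w \in V$ such that
$\lambda(r) = (\partial_w r)|_W$ for all $r \in R$.
\end{proposition}

\begin{proof}
Fix $g \in [7]$ and consider $A_Y$ as a module over $A_6$ via $\pi_g$.
By~\eqref{eq:ell}, $\ell$ is not a zero divisor in the ring $B_6$ of the fiber over the origin.
So $B_6/(\ell)$ has Hilbert series $1 + 4t + t^2$, and Nakayama's lemma gives a surjection
\begin{equation*}
A_6 \oplus A_6(-1)^{\oplus 4} \oplus A_6(-2) \to A_Y.
\end{equation*}
It is an isomorphism, because the Hilbert series agree by Corollary~\ref{cor:hilbert}.
Apply Lemma~\ref{lem:gr}(2) to the composition $I_6 \to I_Y \to A_Y$.
It shows that the composition lands in the first summand, and that
\begin{equation*}
\lambda(r) = (\partial_{w^g}r)|_W \qquad\text{for all $r \in R_g$,}
\end{equation*}
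where $w^g = (w^g_{ijk})$ is a collection of the form~\eqref{eq:x} with indices in $[7] \setminus \{g\}$.

It remains to glue the $w^g$. Applying $\lambda$ to~\eqref{eq:three-term}, we see that the linear form
\begin{equation}
\label{eq:gluing}
\partial_{w^g}r_{ab|cd|ef} + \partial_{w^a}r_{bg|cd|ef} + \partial_{w^b}r_{ga|cd|ef}
\end{equation}
is a multiple of $\ell$.
This form does not involve $\omega_{cd}$, so it vanishes at $v^{cd}$. By~\eqref{eq:ell} it is zero.
The variable $\omega_{ea}$ enters~\eqref{eq:gluing} only through the terms $x_{ace}^2 - x_{ade}^2$ of the first quadric
and the terms $-x_{ace}^2 + x_{ade}^2$ of the third.
Let $\delta = w^g - w^b$, which is defined on triples of the five indices different from $b$ and $g$.
The vanishing of the coefficient of $\omega_{ea}$ says that
\begin{equation*}
\delta_{ace} = \delta_{ade}.
\end{equation*}
This holds for all distinct $a,c,d,e \notin \{b,g\}$.
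As $\delta$ is invariant under cyclic permutations, its value does not change when any one entry of a triple is replaced by an unused index.
Three such replacements transpose two entries. Since $\delta$ is alternating, $\delta = 0$.

Thus $w_{ijk} := w^g_{ijk}$ does not depend on the choice of $g \notin \{i,j,k\}$.
An alternating collection has the form~\eqref{eq:x} if and only if $w_{ijk} - w_{ijl} + w_{ikl} - w_{jkl} = 0$ for all $i,j,k,l$.
Each of these conditions involves only four indices, so it holds for $w$.
Hence $w \in V$, and the claim follows because $R = \sum R_g$.
\end{proof}

\subsection{Classification of extensions}

The linear syzygies show that an extension is determined by its first order part.

\begin{theorem}
\label{thm:extensions}
Let $X \subset \PP(W \oplus \CC)$ be an integral sevenfold with $X \cap \PP(W) = Y$.
Then there is a vector $w \in V$ such that $X$ is defined by the pullbacks of the quadrics in $R$ under the map
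\begin{equation*}
W \oplus \CC \to V, \qquad (u,t) \mapsto u + tw.
\end{equation*}
Thus $X$ is a cone over $Y$ if $w \in W$, and $X$ is projectively equivalent to $\Sigma$ otherwise.
In both cases $X$ is singular.
\end{theorem}

\begin{proof}
Since $H^1(\cI_Y(k)) = 0$ for all $k$, the maps $H^1(\cI_X(k-1)) \to H^1(\cI_X(k))$ are surjective.
These groups vanish for $k \le 0$ because $X$ is integral, so they vanish for all $k$.
Therefore the homogeneous ideal $I_X$ satisfies $I_X/tI_X = I_Y$.
So it contains no linear forms and is generated by quadrics
\begin{equation*}
r|_W + t\lambda(r) + t^2\mu(r), \qquad r \in R,
\end{equation*}
where $\lambda \colon R \to W^\vee$ and $\mu \colon R \to \CC$ are linear.

Let $\sum h_k r_k|_W = 0$ be a syzygy.
Then $t\sum h_k(\lambda(r_k) + t\mu(r_k)) \in I_X$. As $I_X$ is prime and $t \notin I_X$, this implies $\sum h_k\lambda(r_k) \in I_Y$.
So $\lambda$ defines a homomorphism $I_Y \to A_Y$ of degree~$-1$.
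By Proposition~\ref{prop:first-order} we can rewrite the generators of $I_X$ as
\begin{equation*}
r(u + tw) + t^2\nu(r), \qquad r \in R,
\end{equation*}
for some $w \in V$, where $\nu(r) = \mu(r) - r(w)$.

Fix $g$, and evaluate the syzygies~\eqref{eq:syzygies} between the quadrics $q_1,\dots,q_5 \in R_g$ at $u + tw$.
We obtain $t^2\sum_{k \ne j} \nu(q_k)\,m_{jk}(u + tw) \in I_X$.
Since $I_X$ is prime and contains no linear forms, $\sum_{k \ne j} \nu(q_k)\,m_{jk}$ vanishes on $W$.
By~\eqref{eq:ell} the kernel of $\pi_g$ is not contained in $W$, so the ten Pl\"ucker coordinates remain independent on $W$.
Hence $\nu(q_k) = 0$ for all $k$. This holds for every $g$, so $\nu = 0$.

Finally, $\Sigma$ is singular by Proposition~\ref{prop:sing}, and a cone over $Y$ is singular at its vertex.
\end{proof}

\begin{corollary}
\label{cor:moduli}
Every isomorphism between smooth hyperplane sections of\/ $\Sigma$ is induced by an element of the finite group $\Aut(\Sigma)$.
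\end{corollary}

\begin{proof}
Let $Y' = \Sigma \cap \PP(W')$ be isomorphic to $Y$.
An isomorphism preserves $-K = 3H$, and the Picard group of a Fano manifold is torsion free, so it preserves $H$.
Hence it is induced by a linear isomorphism $W' \to W$.
Extend this to an isomorphism $V \to W \oplus \CC$ and apply Theorem~\ref{thm:extensions} to the image of $\Sigma$.
This image is not a cone, by Lemma~\ref{lem:irreducible}.
So the composition $V \to W \oplus \CC \to V$ is an automorphism that preserves $\Sigma$ and extends the given isomorphism.
The group is finite by Corollary~\ref{cor:aut}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(3)} and~\textup{(4)}]
By Corollary~\ref{cor:moduli}, the isomorphism classes of smooth hyperplane sections are the orbits of a finite group
on a dense open subset of $\PP(V^\vee) = \PP^{14}$. This proves~(4).
The same corollary shows that $\Aut(Y)$ is finite, so $Y$ is not homogeneous.

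Assume that $Y = M \cap \PP^{13}$ is a transverse linear section of a smooth irreducible projective variety $M$ with $\dim M > 6$.
Let $X$ be the intersection of $M$ with a general $\PP^{14}$ containing $\PP^{13}$.
It is smooth away from $Y$ by Bertini's theorem, and smooth along $Y$ because $Y$ is a smooth Cartier divisor on it.
It is also connected, so it is a smooth integral sevenfold. This contradicts Theorem~\ref{thm:extensions}.
\end{proof}

\end{document}
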